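\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

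\begin{document}

\title[Tamed LCS structures on solvmanifolds]{Tamed locally conformally symplectic structures on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solvmanifold of complex dimension at least three is locally conformally K\"ahler whenever its invariant complex structure is tamed by a locally conformally symplectic form. Neither the form nor its Lee class is assumed to be invariant. If the Lee class is non-zero, a locally conformally K\"ahler form exists in the Morse--Novikov class of the taming form. The bound on the dimension is sharp. For unimodular solvable Lie algebras, taming implies compatibility except over one explicit nilradical in each even complex dimension, where we give counterexamples.
\end{abstract}

\maketitle

\section{Introduction}
Let $\theta$ be a closed real $1$-form on a complex manifold $(M,J)$ and put $d_\theta=d-\theta\wedge$. A non-degenerate $2$-form $\Omega$ with $d_\theta\Omega=0$ is called \emph{locally conformally symplectic} (LCS) with \emph{Lee form} $\theta$. It \emph{tames} $J$ if
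$$
\Omega(X,JX)>0\qquad\text{for all }X\neq0,
$$
and it is \emph{locally conformally K\"ahler} (LCK) if in addition it has type $(1,1)$. These notions, and the \emph{Morse--Novikov cohomology} $H^*_\theta(M)$ of $d_\theta$, are preserved by the conformal changes $(\Omega,\theta)\mapsto(e^u\Omega,\theta+du)$. A \emph{complex solvmanifold} is a compact quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a complex structure which is left-invariant on $G$.

For $\theta=0$ one expects a K\"ahler metric to exist whenever a taming form does. After the case of nilmanifolds \cite{EFV}, Fino, Kasuya and Vezzoni \cite[Theorem 1.1]{FKV} excluded taming symplectic forms on a class of semidirect products which covers the Oeljeklaus--Toma manifolds. They also treated abelian complex structures, structures invariant under a nilpotent complement of the nilradical, and some almost abelian groups. Completely solvable groups were settled in \cite{FK}, $2$-step solvable groups in \cite{CZ1}, and all unimodular groups by Cao and Chen \cite{CC}. A recent preprint of Chen and Zheng \cite{CZ2} deals with all compact complex manifolds.

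The case $[\theta]\neq0$ is not covered by these results, and it behaves differently. Every non-K\"ahler compact complex surface is tamed by an LCS form \cite{AD}, but some Inoue surfaces, which are complex solvmanifolds, have no LCK metric \cite{Bel}. Angella and Ugarte \cite[Question 3.14]{AU} asked on which compact complex manifolds the two existence problems are equivalent, and obtained positive answers for some classes of nilmanifolds and of six-dimensional solvmanifolds. For LCK solvmanifolds themselves see \cite{AO,Kan}.

Our main result answers the question for all complex solvmanifolds beyond surfaces.

\begin{theorem}\label{main}
Let $(M,J)$ be a complex solvmanifold of complex dimension $n\geq3$, and let $\Omega$ be any LCS form taming $J$, with Lee form $\theta$. Then $(M,J)$ is LCK. More precisely:
\begin{enumerate}
\item if $\theta$ is exact, then $(M,J)$ is K\"ahler;
\item if $\theta$ is not exact, then $\Omega+d_\theta\beta$ is LCK for some $1$-form $\beta$.
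\end{enumerate}
\end{theorem}

Part (1) is contained in \cite{CC}, and the new statement is (2). It fails for $n=2$. It also depends on the lattice, as the next theorem shows. Let $\omega_0$ be the standard K\"ahler form of $\C^p$, $p\geq0$, and let $u\mapsto\tilde u$ identify $\C^p$ with a second copy $\widetilde\C^p$. Denote by $\n_p$ the nilpotent Lie algebra $\langle E,v_-,v_+\rangle_\R\oplus\C^p\oplus\widetilde\C^p$, of dimension $4p+3$, whose non-zero brackets are
$$
[u,w]=-2\omega_0(u,w)E,\quad [E,v_-]=v_+,\quad [u,v_-]=\tilde u,\quad [u,\tilde w]=-\omega_0(u,w)v_+ .
$$

\begin{theorem}\label{alg}
Let $\g$ be a unimodular solvable Lie algebra of dimension $2n$ with a complex structure $J$ tamed by an LCS form with Lee form $\theta$. Then $(\g,J)$ has an LCK form with Lee form $\theta$, except possibly when $n=2p+2$ and the nilradical of $\g$ is isomorphic to $\n_p$. For every $p\geq0$ there is an exceptional $(\g,J)$ which has a taming LCS form and no LCK form.
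\end{theorem}

We also get a conformal version of \cite[Theorem 1.1]{FKV} for the unimodular solvable algebras on which that theorem excludes both taming symplectic forms and SKT metrics.

\begin{cor}\label{split}
Let $\g=\fl\ltimes_\phi\fh$ be unimodular and solvable, with a complex structure $J$ preserving $\fl$ and $\fh$. Suppose that $\fl$ is nilpotent, that $\phi(\fl)$ commutes with $J|_\fh$, and that some $\phi(X)$ has an eigenvalue with non-zero real part. Then no LCS form on $\g$ tames $J$. If $n\geq3$, the same holds on every compact quotient $\Gamma\backslash G$.
\end{cor}

The central step, in Section \ref{pos}, shows that $d(\theta\circ J)$ is semi-positive when an invariant taming form is not $d_\theta$-exact. It combines the doubling of weights in \cite[Lemma 2.2]{FKV}, a conformal version of the symplectic reduction used in \cite{FK}, and methods from the theory of K\"ahler algebras \cite{GPV}. Exact forms, which account for all non-invariant Lee classes, are treated in Section \ref{exact}. Non-solvable groups are not considered here.

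\section{Preliminary results}
Throughout, $\g$ is solvable, $\n\supset[\g,\g]$ is its nilradical, and $\fz$ is the centre of $\n$. The \emph{exponents} of a linear map are the real parts of its eigenvalues, and $\g$ is \emph{of type (I)} if every $\ad_X$ has only the exponent $0$. Once $H\in\g$ is fixed, $\g=\bigoplus\g_r$ denotes the grading by the exponents of $\ad_H$.

\subsection{Forms on solvmanifolds}
Let $M=\Gamma\backslash G$ and $N=\exp\n$. Elements of $\g$ are volume-preserving vector fields on $M$, and we normalize the volume to $1$. By Mostow's theorem, $\Gamma\cap N$ is a lattice in $N$ and $M$ fibres in nilmanifolds over the torus $T=\Gamma N\backslash G$ (see \cite{Rag}). Thus $\n$ has a rational structure, and $\Ad\Gamma$ preserves a lattice in it. In particular $\ad_X$ has trace zero on every rational ideal of $\g$ contained in $\n$.

The elements of $C^\infty(T)\otimes\Lambda\g^*$ are called \emph{$N$-invariant} forms. Averaging coefficients over the fibres projects all forms onto the $N$-invariant ones. This preserves the taming condition, and commutes with $d_\theta$ if $\theta$ is $N$-invariant. If $\theta$ is invariant, averaging over $M$ does the same with invariant forms, as in \cite{Bel}. Given $H\in\g$, we say that an $N$-invariant form has \emph{weight} $w$ if it vanishes on $\g_{r_1}\wedge\dots\wedge\g_{r_k}$ whenever $\sum r_j\ne w$.

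\begin{lemma}\label{coh}
Let $\theta$ be a closed $1$-form on $M$.
\begin{enumerate}
\item If $\theta$ is invariant, every $d_\theta$-closed form is cohomologous to its fibre average.
\item If $\theta$ is not cohomologous to an invariant form, then $H^*_\theta(M)=0$.
\item If $\theta$ is invariant, a $d_\theta$-closed $N$-invariant form with no component of weight $-\theta(H)$ is $d_\theta$-exact. The same holds in $\Lambda\g^*$, with no lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
On a nilmanifold, the Morse--Novikov cohomology of an invariant closed $1$-form is computed by invariant forms \cite{Hat}, and it vanishes if that $1$-form is non-zero \cite{Dix}. The Leray spectral sequence of $M\to T$ now shows, in case (1), that the inclusion of the $N$-invariant forms is a quasi-isomorphism. Averaging is a left inverse of the inclusion, so (1) follows. In case (2) the class $[\theta]$ does not come from $T$, so it is non-zero on the fibres and the spectral sequence vanishes.

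For (3), note that $d_\theta$ preserves weights and that $d_\theta i_H+i_Hd_\theta=L_H-\theta(H)$. In weight $w$ this operator is a constant vector field on $T$ plus a constant matrix with the single exponent $-w-\theta(H)$. If this number is non-zero, the operator is invertible by Fourier series.
\end{proof}

\subsection{Tamed Lie algebras}
A \emph{tamed algebra} $(\g,J,\Omega,\theta)$ is a solvable Lie algebra with a complex structure and a taming LCS form. If $\theta(Y)=\theta(Y')=0$, the equation $d_\theta\Omega=0$ gives
\begin{equation}\label{closed}
\Omega([X,Y],Y')+\Omega(Y,[X,Y'])+\theta(X)\Omega(Y,Y')=\Omega(X,[Y,Y']).
\end{equation}
If $\fa\subset\ker\theta$ is an abelian ideal and $\rho(X)=\ad_X|_\fa+\theta(X)$, it gives
\begin{equation}\label{ideal}
\Omega(z,[X,Y])=\Omega(\rho(Y)z,X)-\Omega(\rho(X)z,Y),\qquad z\in\fa .
\end{equation}
Hence the $\Omega$-orthogonal $\fa^\perp$ is a subalgebra and $\fa\cap\fa^\perp$ is an ideal of $\g$.

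We use the known case $\theta=0$ in the following form. The existence of the K\"ahler metric is \cite[Corollary 3]{CC}, its flatness is due to Hano \cite{Hano}, and the splitting follows from \cite{Mil}.

\begin{theorem}\label{flat}
A unimodular Lie algebra $\fk$ whose complex structure is tamed by a symplectic form has a flat K\"ahler metric. Consequently $\fk=\ft\ltimes W$, where $\ft$ and $W=[\fk,\fk]$ are abelian and $J$-invariant, and $\ft$ acts on $W$ by skew-Hermitian maps.
\end{theorem}

On a symplectic vector space $(V,B)$ of dimension $2n$, the Hermitian form $h(X,Y)=-iB(X,\bar Y)$ has signature $(n,n)$ on $V_\C$, and it changes sign under conjugation. Therefore:
\begin{enumerate}
\item[$(\star)$] an $n$-dimensional subspace $\fq\subset V_\C$ is the $(0,1)$-space of a tamed complex structure if and only if $h<0$ on $\fq$, if and only if $h<0$ on the $B$-orthogonal $\fq^\perp$.
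\end{enumerate}
In particular, if $J$ is tamed and $W$ is $J$-invariant, then $B|_{W^\perp}$ tames the quotient structure of $V/W\cong W^\perp$. Indeed, the orthogonal of its $(0,1)$-space lies in $(V^{0,1})^\perp$.

For compatible $J$, the next lemma is classical in the theory of symplectic representations \cite{GPV}.

\begin{lemma}\label{rep}
Let $B$ tame $J$ on $V$. Let $H,E\in\mathfrak{sp}(V,B)$ satisfy $[H,E]=E$ and $(H+iE)V^{1,0}\subset V^{1,0}$. Then $V=V_-\oplus V_0\oplus V_+$, where $H$ has exponent $-\frac12,0,\frac12$ respectively, and
$$
JV_0=V_0,\qquad JV_-=V_+,\qquad E=J\ \text{ on }V_- .
$$
The exponents of $H+iE$ lie in $\{-\frac12,0\}$ on $V^{1,0}$ and in $\{0,\frac12\}$ on $V_\C/V^{1,0}$. They are all $0$ if $V_+=0$.
\end{lemma}

\begin{proof}
Grade $V_\C$ by the exponents of $H$, so that $h$ pairs degree $r$ with degree $-r$. The operator $P=-iE$ is $h$-symmetric and raises degrees by $1$, and $H+iE=e^PHe^{-P}$. So $V^{1,0}=e^PF$ with $F$ invariant under $H$. Let $F'$ be the $h$-orthogonal of $F$. Both $F$ and $F'$ are graded, and $h$ is positive on $e^PF$ and negative on $e^{-P}F'$.

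For $X$ of degree $-k/2$, the number $h(e^{\pm P}X,e^{\pm P}X)$ vanishes unless $k$ is a non-negative integer. In that case it equals $(\pm2)^ka/k!$, where $a=h(P^kX,X)$. Thus $F$ and $F'$ lie in degrees $\le0$. Taking orthogonals, we see that both contain everything of negative degree. For $X\neq0$ and $k>0$ it follows that $a>0$ and that $k$ is odd. If $k\geq3$, then $PX\in F$, and the Gram determinant of $e^PX,e^PPX$ is
$$
2^{2k-2}a^2\Big(\frac1{k!\,(k-2)!}-\frac1{((k-1)!)^2}\Big)<0,
$$
which is impossible. So the only degrees are $0,\pm\frac12$, and $F=(V_-)_\C\oplus(F\cap(V_0)_\C)$. Hence $V^{1,0}$ is spanned by the vectors $v-iEv$, $v\in V_-$, and by a subspace of $(V_0)_\C$, necessarily of half dimension. All the assertions follow.
\end{proof}

\subsection{Minimal ideals}
A minimal ideal $\fa$ of $\g$ lies in $\fz$. It can be identified with $\R$ or $\C$ in such a way that $\g$ acts by multiplication by a character $\lambda$. We put $\fb=\fa+J\fa$ and $l(z)=\lambda(Jz)$. Integrability gives
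\begin{equation}\label{tube}
[Jx,Jy]=J\big(l(x)y-l(y)x\big),\qquad x,y\in\fa ,
\end{equation}
so $\fb$ is a subalgebra. We call $\fa$ \emph{flat} if $l=0$, that is, if $\fb$ is abelian.

\begin{lemma}\label{min}
\begin{enumerate}
\item If $\fa$ is not flat, there is $E\in\fa$ with $l(E)=1$. The map $l$ is real-valued or complex-linear, and the eigenvalues of $\ad_{JE}$ on $\fb$ are $0$ and $1$.
\item Let $H\in J\fa$, and let $r\ne0$ be an exponent of $\ad_H$ on $\g/\fb$. Then $\ad_H$ has an eigenvector $X\in\g^{1,0}\cap[\g,\g]_\C$ with exponent $r$.
\item If moreover $(\g,J,\Omega,\theta)$ is a tamed algebra, then $2r=-\theta(H)$ or $2r$ is an eigenvalue of $\ad_H$. Hence, if $\fa$ is flat or $H=JE$, all exponents of $\ad_H$ are at least $\min(0,-\theta(H)/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $\fa\cap J\fa=0$. Applying $\lambda$ to \eqref{tube} gives $l(x)y-l(y)x\in\ker l$. If $\ker l=\R y\neq0$, then $l(x)y\in\R y$ for all $x$, so $l$ is real-valued. Otherwise $l$ is bijective. In both cases $E$ exists, and $y\mapsto y-l(y)E$ is a projection onto $\ker l$. This map represents $\ad_{JE}$ on $J\fa$. If $\ker l=0$, it shows that $l(y)=y/E$.

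(2) Write $H=JZ$. The operator $\ad_{H+iZ}$ preserves $\g^{1,0}$, and it agrees with $\ad_H$ on $(\g/\fb)_\C$ and on $[\g,\g]_\C$. It therefore has an eigenvector in $\g^{1,0}$ with exponent $r$, and this vector lies in $[\g,\g]_\C$.

(3) By \eqref{closed}, $(2r+\theta(H))\Omega(X,\bar X)=\Omega(H,[X,\bar X])$, and $\Omega(X,\bar X)\neq0$. So $2r=-\theta(H)$, or $[X,\bar X]$ is an eigenvector with eigenvalue $2r$. For the last claim, apply this to the smallest exponent if it is negative.
\end{proof}

\section{Positivity of the Lee form}\label{pos}
For a closed form $\varphi\in\g^*$ put $\sigma_\varphi=d(\varphi\circ J)$. This form has type $(1,1)$ by integrability.

\begin{defn}
A closed form $\varphi\in\g^*$ is \emph{positive} if there is $\varepsilon>0$ such that $\sigma_\varphi(X,JX)\geq\varepsilon\varphi(X)^2$ for all $X$.
\end{defn}

Positive forms make up a convex cone containing $0$. They remain positive on $J$-invariant subalgebras.

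\begin{lemma}\label{principal}
Let $\varphi\neq0$ be positive and let $\fk=\ker\sigma_\varphi$. Choose $E$ with $i_E\sigma_\varphi=\varphi$ and put $H=JE$. Then $\fk$ is a $J$-invariant subalgebra normalized by $E$ and $H$, and it is unimodular if $\g$ is. Moreover
$$
\varphi(E)=0,\quad\varphi(H)>0,\quad L_E\sigma_\varphi=0,\quad L_H\sigma_\varphi=-\sigma_\varphi,\quad [H,E]-E\in\fk .
$$
\end{lemma}

\begin{proof}
The vector $E$ exists because $\varphi(\fk)=0$. It is not in $\fk$, so $\varphi(H)=\sigma_\varphi(E,JE)>0$. We have $i_H\sigma_\varphi=-\varphi\circ J$, and Cartan's formula gives the two Lie derivatives. For $Y\in\fk$, the operator $L_Y$ kills $\sigma_\varphi$, $\varphi$ and $\varphi\circ J$. The claims on brackets now follow from $i_{[X,Y]}=[L_X,i_Y]$. Finally, $\fk$ acts symplectically on $\g/\fk$, hence with trace zero.
\end{proof}

The next lemma removes a minimal ideal, which need be neither isotropic nor $J$-invariant.

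\begin{lemma}\label{red}
Let $(\g,J,\Omega,\theta)$ be a tamed algebra with $\tr\ad=m\theta$, and let $\fa\subset\ker\theta$ be a minimal ideal. Then $\hat\g=\fa^\perp/(\fa\cap\fa^\perp)$, with the induced forms $\hat\Omega,\hat\theta$ and a suitable complex structure, is a tamed algebra with $\tr\ad=\hat m\hat\theta$ and $\hat m\geq m+1$. A closed form $\varphi$ vanishing on $\fb$ is positive if and only if the induced form $\hat\varphi$ is positive.
\end{lemma}

\begin{proof}
By minimality, $\fa$ is isotropic or is a symplectic plane. By \eqref{ideal}, the $\fa^\perp$-module $\g/\fa^\perp$ is dual to $(\fa,\rho)$. Taking traces gives $\hat m=m+\dim\fa$ in the first case. In the second case it gives $\tr\ad|_\fa=-\theta$, so $\hat m=m+1$.

In the first case put $\fq=\g^{0,1}\oplus\fa_\C$. In the second put $\fq=\g^{0,1}\oplus\C Z$, where $\C Z$ is the one of the two eigenlines in $\fa_\C$ on which $h>0$. The sums are direct because $h<0$ on $\g^{0,1}$, and $\fq$ is a subalgebra. The space $\fq^\perp$ has dimension $\frac12\dim\hat\g$, and $h<0$ on it by $(\star)$. It lies in $\fa^\perp_\C$ in the first case and in $\fa^\perp_\C\oplus\C Z$ in the second. The projection to $\hat\g_\C$ does not increase $h$, so it maps $\fq^\perp$ isomorphically onto a negative subspace. The $\hat\Omega$-orthogonal of this subspace is the image $\hat\fq$ of the subalgebra $\fq\cap\fa^\perp_\C$. By $(\star)$, $\hat\fq$ defines a tamed complex structure on $\hat\g$.

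The natural map $\hat\g\to\g/\fb$ is complex-linear, since it sends $\hat\fq$ to $(\g/\fb)^{0,1}$. It is onto: this is clear in the second case, and in the first $\fa^\perp\cap J\fa=0$ by taming. If $\varphi(\fb)=0$, then $\fa$, and hence $\fb$, lies in $\ker\sigma_\varphi$. Thus $\varphi$ and $\sigma_\varphi$ descend to $\g/\fb$, and they pull back to $\hat\varphi$ and $\sigma_{\hat\varphi}$. The last claim follows.
\end{proof}

\begin{lemma}\label{nonflat}
Let $\fa$ be a non-flat minimal ideal of a tamed algebra. Take $E$ as in Lemma \ref{min}, put $H=JE$, and suppose that $c=\theta(H)\geq0$. Then:
\begin{enumerate}
\item $\fa=\R E$, and $i_E\Omega=\kappa(\lambda+\theta)$ with $\kappa>0$;
\item $\g_1=\R E$, the other exponents of $\ad_H$ lie in $[-\frac c2,\frac12]$, and $\lambda\circ J$ vanishes on $\g_r$ for $r\neq1$;
\item $\lambda$ is positive, and $\Omega=\kappa\sigma_\lambda$ on the $J$-invariant space $\g_{1/2}$.
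\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\fa\subset[\g,\g]\subset\ker\theta$, and \eqref{ideal} gives $\Omega(z,(\ad_H+1+c)Y)=\Omega(\rho(Y)z,H)$. The operator $\ad_H+1+c$ is invertible by Lemma \ref{min}(3), and $\rho$ vanishes on $[\g,\g]$. Hence
\begin{equation}\label{moment}
(1+c)\,\Omega(z,Y)=\Omega(\rho(Y)z,H).
\end{equation}
Suppose that $\fa\cong\C$, and put $k(z)=l(z)+\theta(Jz)$. Taking $Y=Jz$, we see that $k(z)z$ stays in an open half-plane for $z\neq0$. Counting winding numbers, the real-linear map $k$ is invertible and reverses orientation. But if $l$ is real-valued, then $k$ is not invertible. If $l$ is complex-linear, then $\zeta\mapsto k(\zeta E)$ has determinant $1+c>0$. So $\fa=\R E$, and \eqref{moment} gives (1) with $\kappa=\Omega(E,H)/(1+c)$.

(2) If the largest exponent on $\g/\fb$ is positive, its double is an eigenvalue on $\fb$ by Lemma \ref{min}(3), so it equals $\frac12$. This gives the first two claims. Since $\ad_{H+iE}=e^{-i\ad_E}\ad_He^{i\ad_E}$ preserves $\g^{1,0}$,
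$$
\g^{1,0}=\bigoplus_r\ \g^{1,0}\cap e^{-i\ad_E}(\g_r)_\C .
$$
Now $\ad_E$ kills $\g_r$ for $r\neq0$, and the summand with $r=1$ is zero. So $\g_0+\R E$ and the spaces $\g_r$, $r\neq0,1$, are $J$-invariant. In particular $\lambda\circ J$ vanishes on the latter. For $X\in\g_0$ we have $X-iJX=Y+i\lambda(Y)E$ with $Y\in(\g_0)_\C$. The real part gives $\lambda(\im Y)=0$, and then the imaginary part gives $\lambda(JX)=0$.

(3) By (2), $\sigma_\lambda$ is the sum of $(\lambda\circ J)\wedge\lambda$ and a form supported on $\g_{1/2}$, and $[X,Y]=-\sigma_\lambda(X,Y)E$ for $X,Y\in\g_{1/2}$. The operator
$$
B\mapsto B(\ad_H\cdot,\cdot)+B(\cdot,\ad_H\cdot)+cB
$$
is invertible on $\Lambda^2\g_{1/2}^*$. It sends $\sigma_\lambda$ to $(1+c)\sigma_\lambda$, and by \eqref{closed} it sends $\Omega$ to $(1+c)\kappa\sigma_\lambda$. Thus $\Omega=\kappa\sigma_\lambda$ on $\g_{1/2}$. It follows that $\sigma_\lambda(X,JX)\geq\lambda(X)^2+\lambda(JX)^2$ on $\g$.
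\end{proof}

Reduction does not preserve unimodularity, so we argue by induction in a larger class.

\begin{prop}\label{positive}
Let $(\g,J,\Omega,\theta)$ be a tamed algebra with $\tr\ad=m\theta$ and $m\geq0$. Then one of the following holds:
\begin{enumerate}
\item $\theta$ is positive;
\item $m=0$, and there is $H\in\g$ such that $\theta(H)\neq0$ and $\ad_H$ has only the exponent $0$.
\end{enumerate}
In case \emph{(2)} the cohomology of $d_\theta$ vanishes on $\g$ and on every compact quotient $\Gamma\backslash G$.
\end{prop}

\begin{proof}
The last sentence follows from Lemma \ref{coh}. For the rest we use induction on the dimension. We may suppose $\theta\neq0$, and we take a minimal ideal $\fa\subset\ker\theta$. Since $\hat m>0$, the form $\hat\theta$ is positive.

\smallskip\noindent\emph{Case 1: $\fa$ is flat.} If $\theta(\fb)=0$, then $\theta$ is positive by Lemma \ref{red}. Otherwise choose $H\in J\fa$ with $\theta(H)<0$. All exponents of $\ad_H$ are non-negative by Lemma \ref{min}(3), while $\tr\ad_H=m\theta(H)\le0$. This gives (2).

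\smallskip\noindent\emph{Case 2: $\fa$ is not flat.} Let $H=JE$ and $c=\theta(H)$. If $c\le0$, Lemma \ref{min} gives $mc=\tr\ad_H\geq1$, which is absurd. So $c>0$ and Lemma \ref{nonflat} applies. The closed form $\theta-c\lambda$ vanishes on $\fb$, and it equals $(1+c)\theta$ on $\fa^\perp=\ker(\lambda+\theta)$. It is therefore positive by Lemma \ref{red}. Since $\lambda$ is positive, so is $\theta$.
\end{proof}

\section{Exact taming forms}\label{exact}
In this section $\Omega=d_\theta\alpha$ tames $J$ in one of two settings:
\begin{enumerate}
\item[(A)] on a complex solvmanifold $M$ with $n\geq3$;
\item[(B)] on a unimodular solvable Lie algebra.
\end{enumerate}
In (A), a conformal change makes $\theta$ $N$-invariant, by Lemma \ref{coh}(1) applied to $d$. After averaging we may suppose that $\alpha$ is $N$-invariant too. Let $\theta_0\in\g^*$ be the average of $\theta$ over $M$. It is closed and depends only on $[\theta]$. In (B) all functions below are constants, integrals are to be omitted, and $\theta_0=\theta$.

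In (A), the equation $d\theta=0$ gives $Y(\theta(X))=\theta([Y,X])$ for $X\in\n$ and $Y\in\g$. In other words
\begin{equation}\label{bounded}
\theta_g(X)=\theta_e(\Ad_gX),\qquad X\in\n,\ g\in G .
\end{equation}
These functions are bounded. Hence $\theta(X)\equiv0$ if $X$ is an eigenvector of some $\ad_H$ with non-zero exponent. This is also true in (B).

\begin{lemma}\label{line}
\begin{enumerate}
\item Every minimal ideal $\fa$ is flat, and $\ad_H$ has only the exponent $0$ for $H\in J\fa$.
\item If $0\ne Z\in\n$, $\theta(Z)\equiv0$ and $[Z,JZ]=0$, then $\alpha(Z)$ vanishes nowhere.
\item There is at most one minimal ideal on which $\theta$ vanishes identically, and it is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $X$ as in Lemma \ref{min}(2) we have $0\neq\int\Omega(X,\bar X)=-\int\alpha([X,\bar X])$. So $2r$ is an eigenvalue of $\ad_H$. If $\fa$ is flat or $H=JE$, it follows that $\ad_H$ has no negative exponent. By unimodularity all its exponents vanish, which excludes the non-flat case.

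(2) Put $u=\alpha(Z)$. Then $0<\Omega(Z,JZ)=\theta(JZ)u-JZ(u)$. This settles (B). In (A), it shows that an orbit of $JZ$ can meet $\{u=0\}$ only by crossing from $u>0$ to $u<0$. Such an orbit never returns to $\{u>0\}$. But $JZ$ induces a linear flow on $T$, all of whose points are recurrent.

(3) By (2), a subspace consisting of such vectors $Z$ has dimension at most one. So the ideals in question are lines. If $\R Z_1$ and $\R Z_2$ are two of them, then $[JZ_i,Z_j]=0$, because $\ad_{JZ_i}$ has no non-zero real eigenvalue. Hence (2) applies to their sum, and they coincide.
\end{proof}

\begin{lemma}\label{central}
Suppose that $Z\ne0$ is central in $\g$ and $\theta(Z)\equiv0$. Then $\theta_0(JZ)\neq0$, the form $\sigma_{\theta_0}$ is semi-positive with kernel $\fb=\langle Z,JZ\rangle$, and $\g$ is of type (I).
\end{lemma}

\begin{proof}
After changing the sign of $Z$ if necessary and making a conformal change, we have $\alpha(Z)=1$. Then $i_Zd\alpha=0$ and $i_Z\Omega=\theta$, so $\theta(JZ)>0$. Moreover
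\begin{equation}\label{three}
(\theta\wedge d\alpha)(JZ,X,JX)>0\qquad\text{for }X\notin\fb .
\end{equation}
Indeed, the left side depends only on $X$ modulo $\fb$. At a given point we can thus arrange $\theta(X)=\theta(JX)=0$, and it becomes $\theta(JZ)\Omega(X,JX)$.

The unimodular algebra $\hat\g=\ker\theta_0/\R Z\cong\g/\fb$ inherits a complex structure. It is integrable, because $\g^{0,1}+\C Z$ is a subalgebra. The derivation $A=\ad_{JZ}$ commutes with $J$, since $Z$ is central. Let $C\subset\Lambda^2\hat\g$ be the closed pointed convex cone generated by the bivectors $X\wedge JX$, and let $\partial:\Lambda^2\hat\g\to\ker\theta_0$ be induced by the bracket. We claim that
\begin{equation}\label{cone}
\{S\in C:\ \partial S\in\R_{\geq0}Z\}=\{0\}.
\end{equation}
This cone is preserved by $e^{tA}$. If it is non-zero, Brouwer's theorem gives a fixed ray $\R_{\ge0}S$. Then $AS=0$, since $A$ has only the exponent $0$. Write $\partial S=aZ$, and lift $S$ to $S'\in\Lambda^2\ker\theta_0$. We have $AS'=Z\wedge Y$ for some $Y\in\ker\theta_0$. By \eqref{three},
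$$
0<-\int d(\theta\wedge\alpha)(JZ\wedge S')=\int(\theta\wedge\alpha)(AS'+\partial S\wedge JZ)=-\theta_0(Y)-a\,\theta_0(JZ)\leq0 .
$$
This proves \eqref{cone}.

In particular $\partial$ maps a compact base of $C$ to a convex set which misses $0$. So there is a linear form $\alpha_0$ with $\alpha_0\circ\partial<0$ on $C\setminus\{0\}$. Then $d\alpha_0$ descends to a taming symplectic form on $\hat\g$, and $\hat\g=\ft\ltimes W$ as in Theorem \ref{flat}. The real parts of the roots of $\g$ therefore vanish on $\ker\theta_0$. They also vanish on $JZ$, so $\g$ is of type (I).

The form $\sigma=\sigma_{\theta_0}$ descends to $\g/\fb$. Let $X\neq0$ belong to $\ft$ or to $W$. Then $\partial(X\wedge JX)$ is a multiple of $Z$, negative by \eqref{cone}, and so $\sigma(X,JX)>0$. It remains to see that $\sigma(\ft,W)=0$. Let $w\in W^{1,0}$ be an eigenvector of $\ft$. Its character $\chi$ is imaginary and non-zero, so $\chi(y)\neq0$ for some $y\in\ft^{1,0}$. For $x\in\ft$, closedness and type give $\chi(y)\sigma(x,w)=\chi(x)\sigma(y,w)=0$.
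\end{proof}

\begin{lemma}\label{exists}
There is a central vector $Z\neq0$ with $\theta(Z)\equiv0$.
\end{lemma}

\begin{proof}
\emph{Setting} (A). By \eqref{bounded}, $\mathfrak m=\{X\in\n:\theta(X)\equiv0\}$ is an ideal containing $[\n,\n]$, and $\Ad G$ is bounded on $\n/\mathfrak m$.

Suppose that $\mathfrak m\neq0$. By Lemma \ref{line} it contains a unique minimal ideal $\R Z$, say with character $\lambda$. Any weight of $\g$ on $\fz$ with non-zero real part yields a minimal ideal in $\mathfrak m$, so it equals $\lambda$. Since $\fz$ is rational, the trace on $\fz$ vanishes. Thus $\lambda=0$, as required.

Suppose that $\mathfrak m=0$. Then $\n$ is abelian, and $\g/\n$ acts faithfully on it by commuting skew-symmetric maps. So $k=\dim\g/\n$ satisfies $2k\le\dim\n$. On $\n$ we have $\Omega=-\theta\wedge\alpha$, so $\n_J=\n\cap J\n$ satisfies $\dim\n-k\le\dim\n_J\le2$. Since $\dim\g\geq6$, this forces
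$$
k=2,\qquad\dim\n=4,\qquad\dim\n_J=2,\qquad\g=\n+J\n .
$$
For $x\in\n$ and $y\in\n_J$, integrability gives $[Jx,Jy]=J[Jx,y]$, so $\n_J$ is an ideal. As $k=2$, the algebra $\g$ acts on $\n/\n_J$ by non-trivial rotations. Hence $\n/\n_J$ is a minimal ideal of $\g/\n_J$, flat by Lemma \ref{min}(1). But then $\g/\n_J$ is abelian, a contradiction.

\smallskip\noindent\emph{Setting} (B). Let $\fa=\R Z\subset\ker\theta$ be a minimal ideal, with character $\lambda$. We have $i_Z\Omega=\alpha(Z)(\lambda+\theta)$. So $-\lambda$ vanishes on $\fb$ and agrees with $\theta$ on $\fa^\perp$. It is positive by Lemma \ref{red} and by Proposition \ref{positive} applied to $\hat\g$.

Suppose that $\lambda\neq0$, and apply Lemma \ref{principal} to $\varphi=-\lambda$. We obtain $\fk\supset\fb$ and $E,H$, with $a=\lambda(H)<0$. The vector $Z$ is central in the unimodular algebra $\fk$, so Lemma \ref{central} applies to $\fk$. With $\psi=\theta\circ J$, it gives
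\begin{equation}\label{dual}
\fk^*=\langle\theta,\psi\rangle\oplus\{\psi\circ\ad_Y:Y\in\fk\},
\end{equation}
where all forms are restricted to $\fk$. We may therefore alter $E$ and $H$ by elements of $\fk$ so that $\psi\circ\ad_X\in\langle\theta,\psi\rangle$ for $X=E,H$. Evaluating on $Z$ and $JZ$, and using that $d\psi$ has type $(1,1)$, we find $\psi\circ\ad_X=\lambda(X)\psi-\lambda(JX)\theta$. Thus
$$
\psi\circ\ad_H=a\psi,\qquad\psi\circ\ad_E=-a\theta,\qquad\psi\circ\ad_{[H,E]-E}=(a-a^2)\theta .
$$
Since $[H,E]-E\in\fk$ and $a<0$, this contradicts \eqref{dual}.
\end{proof}

\begin{prop}\label{vaisman}
In both settings $\g$ is of type (I), the invariant form $d_{\theta_0}(\theta_0\circ J)$ is LCK, and there is a $d_\theta$-exact LCK form.
\end{prop}

\begin{proof}
Take $Z$ as in Lemma \ref{exists} and apply Lemma \ref{central}. For any closed $1$-form $\varphi$, the form $d_\varphi(\varphi\circ J)$ has type $(1,1)$ and
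\begin{equation}\label{pot}
d_\varphi(\varphi\circ J)(X,JX)=d(\varphi\circ J)(X,JX)+\varphi(X)^2+\varphi(JX)^2 .
\end{equation}
For $\varphi=\theta_0$ this is positive definite, which settles (B).

In (A), the field $JZ$ is Killing for this metric and is dual to a constant multiple of $\theta_0$. So $\theta_0$ is parallel, that is, the metric is Vaisman. On a compact Vaisman manifold, every class in $H^1(M,\R)$ is represented by $t\theta_0+\re\eta$, where $\eta$ is a closed holomorphic $1$-form vanishing on the Lee and anti-Lee fields \cite{Tsu}. Let $\theta_1$ be such a representative of $[\theta]$. Evaluating on $JZ$ and integrating gives $t=1$. Thus $d(\theta_1\circ J)=\sigma_{\theta_0}$, and $\theta_1=\theta_0$ on $\fb$. By \eqref{pot} the form $d_{\theta_1}(\theta_1\circ J)$ is LCK. A conformal change turns $\theta_1$ into $\theta$.
\end{proof}

\section{Proof of Theorem \ref{alg}}\label{structure}
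Up to the end of Lemma \ref{type}, $(\g,J,\Omega,\theta)$ is a unimodular tamed algebra with $\theta$ positive and non-zero. We write $\sigma=\sigma_\theta$ and $V=\ker\sigma$.

\begin{prop}\label{kernel}
The space $V$ is a $J$-invariant abelian ideal contained in $[\g,\g]$.
\end{prop}

\begin{proof}
Take $E,H$ from Lemma \ref{principal} and put $c=\theta(H)>0$. Then $V$ is an ideal of the subalgebra $\g'=V+\langle E,H\rangle$. It is unimodular and $\theta(V)=0$, so Theorem \ref{flat} applies to it. In particular $W=[V,V]$ is an abelian $J$-invariant ideal of $\g'$.

Identify $\g'/W$ with the subalgebra $W^\perp\cap\g'$. By $(\star)$, $\Omega$ tames the complex structure of $V/W$. By \eqref{closed}, the operators $\ad_H+\frac c2$ and $\ad_E$ on $V/W$ satisfy the hypotheses of Lemma \ref{rep}. Now $\ad_H$ is invertible on the summands $(V/W)_-$ and $(V/W)_0$, and $(V/W)_+$ lies in the image of $\ad_E$. Hence $V\subset[\g,\g]$. Its elements are thus $\ad$-nilpotent, and Theorem \ref{flat} shows that $V$ is abelian.

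The algebra $V$ acts symplectically on $(\g/V,\sigma)$, and $V^{0,1}$ preserves $F=(\g/V)^{0,1}$. So $v\mapsto e^{\ad_v}F$ is a holomorphic map from the complex vector space $V$ to the Siegel domain of negative Lagrangians. This domain is bounded, so the map is constant. Thus $V$ acts on $\g/V$ by maps which are both skew-Hermitian and nilpotent, hence zero. So $V$ is an ideal.
\end{proof}

Put $\fs=\g/V$ and $q=\dim_\C V$. Then $\sigma$ is an exact K\"ahler form on $\fs$, and $V^\perp\cong\fs$ is a subalgebra complementary to $V$. By \eqref{closed}, $\ad_X+\frac12\theta(X)$ is symplectic on $V$. Unimodularity of $\g$ then gives
\begin{equation}\label{trace}
\tr\ad^{\fs}=q\theta .
\end{equation}

By a \emph{pair} we mean non-zero elements $E$ and $H=JE$ of $\fs$ such that $[H,E]=E$, the exponents of $\ad_H$ on $\fs$ lie in $\{0,\frac12,1\}$, and those of $\ad_{H+iE}$ on $\fs^{1,0}$ lie in $\{0,\frac12\}$. For a pair we have $c=\theta(H)=\sigma(E,H)>0$. Lemma \ref{rep}, applied to $\ad_H+\frac c2$ and $\ad_E$, gives $V=V_-\oplus V_0\oplus V_+$. We call the pair \emph{resonant} if $c=1$ and $V_+\neq0$. There are two sources of pairs.

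\smallskip\noindent\emph{The principal pair.} Take $E,H$ from Lemma \ref{principal}. Lemma \ref{rep}, applied to $\ad_H-\frac12$ and $\ad_E$ on $(\fs,\sigma)$, shows that they form a pair, with $J\fs_0=\fs_1$ and $J\fs_{1/2}=\fs_{1/2}$. By \eqref{trace}, $qc=\dim_\C\fs$.

\smallskip\noindent\emph{Minimal pairs.} Since $\sigma$ is exact, no minimal ideal of $\fs$ is flat. Apply Lemma \ref{nonflat} to $(\fs,J,\sigma,0)$. Every minimal ideal is a line $\R E$, the exponent $1$ of $\ad_H$ is simple, and $i_H\sigma=-\kappa\,\lambda\circ J$ vanishes on $\fs_r$ for $r\neq1$. For $X$ as in Lemma \ref{min}(2), the identity $2r\sigma(X,\bar X)=\sigma(H,[X,\bar X])$ then forces $r=\frac12$. So $E,H$ form a pair, and $qc=1+\dim_\C\fs_{1/2}$.

\begin{lemma}\label{complement}
If some pair is non-resonant, then $V$ has a $J$-invariant complementary subalgebra. Otherwise $n=2p+2$ and $\n\cong\n_p$ for some $p\geq 0$, and some $\ad_H$ has trace $-p$ on the ideal $\langle E,v_-,v_+\rangle\oplus\widetilde\C^p$.
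\end{lemma}

\begin{proof}
Identify $\fs$ with $V^\perp$, and let $Q=V_\C/V^{1,0}$. Then $\g^{1,0}/V^{1,0}$ is the graph of a cocycle $\xi:\fs^{1,0}\to Q$. For a non-resonant pair, the exponents of $D=H+iE$ on $Q$ lie in $\{-\frac c2,\frac{1-c}2\}$ and differ from $0$ and $\frac12$. So $D$ is invertible on $Q$, and after subtracting a coboundary the cocycle vanishes on $D$. It then intertwines two operators with disjoint spectra, so it is zero. Since $V\to Q$ is a real isomorphism, we conclude that $\xi(X)=[X,v]$ modulo $V^{1,0}$ for some $v\in V$. Hence $e^{-\ad_v}\fs$ is a $J$-invariant complement.

Suppose that all pairs are resonant. The principal pair gives $q=\dim_\C\fs$. Fix a minimal pair, and put $U=\fs_{1/2}$ and $p=\dim_\C U$. Then $q=p+1$, so $\fs=\langle H,E\rangle\oplus U$, $n=2p+2$ and $\n=\R E\oplus U\oplus V$.

Let $0\neq v_-\in V_-$ and $v_+=[E,v_-]$. For $u\in U^{1,0}$ we have $[u,v_-]=[u,v_--iv_+]\in V^{1,0}$. So the map $u\mapsto\tilde u=[u,v_-]$ from $U$ to $V_0$ is complex-linear. It is injective, since for $u\neq0$ the bracket $[u,Ju]$ is a non-zero multiple of $E$. As $q=\dim V_-+\dim_\C V_0$, we get $V_\pm=\R v_\pm$ and $V_0=\tilde U$. Finally $\Omega([u,\tilde u],v_-)=-\Omega(\tilde u,\tilde u)=0$, so $[u,\tilde u]=0$. The Jacobi identity now gives $[u,\tilde w]=\frac12[[u,w],v_-]$. These are the relations of $\n_p$. The trace of $\ad_H$ on $\R E\oplus V$ is $1-q=-p$.
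\end{proof}

Let $f:G\to\R$ be the homomorphism with $df=\theta$. The group $G$ acts on the right on $\Lambda^2V^*$ by $B\cdot g=e^{f(g)}\Ad_g^*B$, and it fixes $\Omega|_V$. Let $\mathcal B$ be the subspace of forms with bounded orbit.

\begin{lemma}\label{type}
On $\mathcal B$, the map $B\mapsto B^{2,0}$ is $G$-equivariant. For the principal pair, $V_-\oplus V_+$ lies in the kernel of $B^{2,0}$ for all $B\in\mathcal B$.
\end{lemma}

\begin{proof}
We use the gradings of the principal pair. Let $B\in\mathcal B$. Boundedness shows that $B$ pairs only $V_-$ with $V_+$ and $V_0$ with itself. It also shows that $\fs_{1/2}\oplus\fs_1$, which acts nilpotently, annihilates $B$. For $v,w\in V_-$, invariance under $E$ gives $B(v-i[E,v],w-i[E,w])=0$. This proves the second claim.

Since $\fs_1=J\fs_0$ kills $V_0$ and $\fs^{1,0}$ preserves $V^{1,0}$, the algebra $\fs_0$ acts complex-linearly on $V_0$. It preserves the grading, so our map is $\fs_0$-equivariant. It remains to show that $\fs_{1/2}\oplus\fs_1$ maps $V$ into the kernel of $B^{2,0}$, and only $[\fs_{1/2},V_-]$ needs attention. Let $u\in\fs_{1/2}^{1,0}$, $v\in V_-$ and $w\in V_0^{1,0}$. Then
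$$
[u,v]=[u,v-iJv]\in V_0^{1,0},\qquad [u,w]\in V^{1,0}\cap(V_+)_\C=0 .
$$
Hence $B([u,v],w)=-B(v,[u,w])=0$. The conjugate vector $[\bar u,v]$ has type $(0,1)$, so it lies in the kernel as well.
\end{proof}

In particular $\omega_V=(\Omega|_V)^{1,1}$ is a positive $(1,1)$-form fixed by $G$.

\begin{proof}[Proof of Theorem \ref{alg}]
If $\theta=0$ we apply Theorem \ref{flat}, and if $\Omega$ is $d_\theta$-exact we apply Proposition \ref{vaisman}. Otherwise $\theta$ is positive by Proposition \ref{positive}. Outside the exceptional case, Lemma \ref{complement} gives a $J$-invariant subalgebra complementary to $V$. Extend $\omega_V$ by zero on it. The extension has type $(1,1)$, and it is $d_\theta$-closed because $\omega_V$ is fixed by $G$. By \eqref{pot}, the form $\omega_V+d_\theta(\theta\circ J)$ is LCK. The counterexamples are given in Example \ref{counter}.
\end{proof}

\section{Proof of Theorem \ref{main}}
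The lattice has two effects. It rules out the exceptional algebras, and it kills the $(2,0)$-part of the taming form along $V$. The second point uses Galois conjugates of characters, in the spirit of \cite{Kan}.

\begin{prop}\label{lattice}
Let $(\g,J,\Omega,\theta)$ be a tamed algebra with $n\geq3$ and with $\theta$ positive and non-zero. Suppose that $G$ has a lattice $\Gamma$. Then:
\begin{enumerate}
\item there is a non-resonant pair;
\item every $B\in\mathcal B$ fixed by $\Gamma$ has type $(1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Otherwise we are in the second case of Lemma \ref{complement}. In $\n_p$ we have $\ad_{u+v_-}^2w=3\omega_0(u,w)v_+$ for $u,w\in\C^p$, and it follows that
$$
\{y\in\n:\ \ad_x^2y=0\text{ for all }x\in\n\}=\langle E,v_-,v_+\rangle\oplus\widetilde\C^p .
$$
The left side is rational, so the trace $-p$ vanishes. This gives $n=2$, a contradiction.

(2) We use the principal pair. Let $K\subset V$ be the common kernel of the $(2,0)$-parts of all elements of $\mathcal B$, and let $Y$ be its $\omega_V$-orthogonal. By Lemma \ref{type}, both spaces are invariant under $J$ and $G$, and $Y\subset V_0$. So $\fs_{1/2}\oplus\fs_1$ kills $Y$, and the operators $e^{f(g)/2}\Ad_g$ are unitary on $Y$. They form a connected solvable group, hence are simultaneously diagonalizable, and $N$ acts trivially on $Y$. Therefore $Y$ is a central direct factor of $\n$, and it embeds in the rational $\Gamma$-module $\fz'=\fz/(\fz\cap[\n,\n])$.

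Suppose that $B^{2,0}\neq0$. This form is fixed by $\Gamma$ and is non-zero on $Y^{1,0}$. So there are characters $\chi,\chi'$ of $\Gamma$ on $Y^{1,0}$ with $\chi\chi'=e^{-f}=|\chi|^2$. Then $\chi'=\bar\chi$, so $\chi$ occurs both in $Y^{1,0}$ and in $Y^{0,1}$. Thus $\chi$, and with it each of its Galois conjugates, has multiplicity at least two in $\fz'_\C$.

The logarithm of the modulus of any of these characters extends uniquely to a linear form on $\g/\n$. The sum of these forms over the conjugates of $\chi$ is zero, because the values of $\chi$ are algebraic units. For $\chi$ itself the form is $-\theta/2$, which is negative on $H$. Hence it is positive on $H$ for some conjugate $\chi_1$.

Since $V_+\subset[\n,\n]$, the exponents of $\ad_H$ on the image of $\fz\cap V$ in $\fz'$ are negative. So $\chi_1$ occurs at least twice in the image of $\fz$ in $\fs$. On this ideal $\fs$ acts by commuting operators, so each of its weights belongs to a minimal ideal of $\fs$. By the description of minimal pairs, these weights are real and simple. Distinct real weights give distinct characters of $\Gamma$, and we have a contradiction.
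\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta$ is exact, we make $\theta=0$ by a conformal change, average over $M$ and apply Theorem \ref{flat}. Suppose now that $\theta$ is not exact. If $\Omega$ is $d_\theta$-exact, Proposition \ref{vaisman} gives the result. Otherwise $H^2_\theta(M)\neq0$. By Lemma \ref{coh} we may then assume that $\theta$ is invariant and, without changing its class, that $\Omega$ is $N$-invariant.

The average of $\Omega$ over $M$ makes $\g$ a unimodular tamed algebra. By Proposition \ref{positive}, $\theta$ is positive, so Section \ref{structure} applies. Proposition \ref{lattice} gives a non-resonant pair $E,H$, and Lemma \ref{complement} lets us identify $\fs$ with a $J$-invariant subalgebra complementary to $V$.

Let $B_g\in\Lambda^2V^*$ be the restriction of $\Omega$ to $V$ at the point $g$. For $X\in\g$ and $v,w\in V$, the equation $d_\theta\Omega(X,v,w)=0$ reads
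\begin{equation}\label{ode}
X\big(B(v,w)\big)=B([X,v],w)+B(v,[X,w])+\theta(X)B(v,w).
\end{equation}
Thus $B_g=B_e\cdot g$. Since $\Omega$ is defined on the compact manifold $M$, the form $B_e$ lies in $\mathcal B$ and is fixed by $\Gamma$. By Proposition \ref{lattice} and Lemma \ref{type}, every $B_g$ has type $(1,1)$. It is positive because $\Omega$ tames $J$. Extend $B$ by zero on $\fs$. By \eqref{ode} the extension is a $d_\theta$-closed form on $M$, and by \eqref{pot}
$$
\omega=B+d_\theta(\theta\circ J)
$$
is LCK.

Finally, $\Omega-B$ is $d_\theta$-closed and vanishes on $\Lambda^2V$. Each of its weights with respect to $H$ is therefore the sum of an exponent on $\fs$ and an exponent on $\g$. The exponents on $\fs$ lie in $\{0,\frac12,1\}$, and those on $V$ lie in $-\frac c2+\{0,\pm\frac12\}$, where $c=\theta(H)>0$. Such a sum equals $-c$ only if $c=1$ and $V_-\neq0$, that is, only in the resonant case. By Lemma \ref{coh}(3), $\Omega-B$ is $d_\theta$-exact. So $\omega$ lies in the class of $\Omega$.
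\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
A taming LCS form on $\Gamma\backslash G$ yields one on $\g$, either by averaging or by Lemma \ref{coh}(2) and Proposition \ref{vaisman}. So suppose that $(\g,J,\Omega,\theta)$ is a tamed algebra. Since $\g$ is not of type (I), Propositions \ref{vaisman} and \ref{positive} show that $\theta$ is positive. A nilpotent algebra has no non-zero positive form, by Lemma \ref{principal}. Hence $\theta|_\fl=0$.

Choose $H\in\fl$ such that the largest exponent $r$ of $\phi(H)$ is positive, and take an eigenvector $X\in\fh^{1,0}$ with exponent $r$. Then $[X,\bar X]=0$ and $\theta(X)=0$. By \eqref{closed} we get $2r\,\Omega(X,\bar X)=0$, which contradicts the taming condition.
\end{proof}

\section{Examples}

\begin{ex}[The exceptional algebras]\label{counter}
Let $\g=\R H\ltimes\n_p$, where $\ad_H$ acts on $E$, $\C^p$, $v_-$, $\widetilde\C^p$, $v_+$ by the scalars $1,\frac12,-1,-\frac12,0$. This algebra is unimodular. For $t\in\R$ let $J_t$ be standard on $\C^p$ and $\widetilde\C^p$, and set
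$$
J_t(E+tv_+)=H,\qquad J_tv_-=v_+ .
$$
The $(1,0)$-space is spanned by $H+i(E+tv_+)$, $v_--iv_+$ and the $(1,0)$-vectors of the two copies of $\C^p$. It is a subalgebra, so $J_t$ is integrable.

Let $V=\langle v_-,v_+\rangle\oplus\widetilde\C^p$, and let $\theta$ be dual to $H$. Let $\omega_V$ be the sum of $v_-^*\wedge v_+^*$ and the form $\omega_0$ on $\widetilde\C^p$. Then $\omega_V+d_\theta(\theta\circ J_0)$ is LCK for $J_0$. Hence it tames $J_t$ for small $t$.

Suppose that $J_t$ has an LCK form, with any Lee form. Since $V\subset[\g,\g]$, the orthogonal $V^\perp$ is a $J_t$-invariant subalgebra complementary to $V$. It contains $E'=E+tv_++y$ for some $y\in V$, and $H'=J_tE'=H+J_ty$ satisfies $[H',E']=E'$. If $b$ is the $v_+$-component of $y$, the $v_+$-component of this equation is $b=t+b$. So $t=0$. This completes the proof of Theorem \ref{alg}.
\end{ex}

\begin{ex}[Inoue surfaces]
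The Inoue surfaces of type $S^+$ with non-real parameter are complex solvmanifolds \cite{Has}. They are tamed by LCS forms \cite{AD} and have no LCK metric \cite{Bel}. So Theorem \ref{main} does not extend to $n=2$.
\end{ex}

\begin{ex}[Parallelizable and Oeljeklaus--Toma manifolds]
As shown in \cite{FKV}, the hypotheses of Corollary \ref{split} hold for non-nilpotent complex parallelizable solvmanifolds and for the quotients of $\C\ltimes\C^{2m}$ considered there. None of them is tamed by an LCS form. An Oeljeklaus--Toma manifold of type $(s,t)$ is LCK exactly when $t=1$ \cite{OT,DV}. By Theorem \ref{main}, this is also exactly when it is tamed by an LCS form. In particular the nilpotency of $\fl$ cannot be dropped from Corollary \ref{split}.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AO} A. Andrada and M. Origlia, Locally conformally K\"ahler solvmanifolds: a survey, {\tt arXiv:1811.09207}.

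\bibitem{AU} D. Angella and L. Ugarte, Locally conformal Hermitian metrics on complex non-K\"ahler manifolds, {\tt arXiv:1505.08007}.

\bibitem{AD} V. Apostolov and G. Dloussky, Locally conformally symplectic structures on compact non-K\"ahler complex surfaces, {\tt arXiv:1501.02687}.

\bibitem{Bel} F. A. Belgun, On the metric structure of non-K\"ahler complex surfaces, {\em Math. Ann.} {\bf 317} (2000), 1--40.

\bibitem{CC} K. Cao and S. Chen, The Streets--Tian conjecture on compact homogeneous quotients, {\tt arXiv:2610.25229}.

\bibitem{CZ1} S. Chen and F. Zheng, Streets--Tian conjecture holds for 2-step solvmanifolds, {\tt arXiv:2410.10540}.

\bibitem{CZ2} S. Chen and F. Zheng, The verification of the Streets--Tian conjecture, {\tt arXiv:2612.28035}.

\bibitem{DV} \c S. Deaconu and V. Vuletescu, On locally conformally K\"ahler metrics on Oeljeklaus--Toma manifolds, {\em Manuscripta Math.} {\bf 171} (2023), 643--647.

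\bibitem{Dix} J. Dixmier, Cohomologie des alg\`ebres de Lie nilpotentes, {\em Acta Sci. Math. Szeged} {\bf 16} (1955), 246--250.

\bibitem{EFV} N. Enrietti, A. Fino and L. Vezzoni, Tamed symplectic forms and strong K\"ahler with torsion metrics, {\em J. Symplectic Geom.} {\bf 10} (2012), 203--223.

\bibitem{FK} A. Fino and H. Kasuya, Tamed symplectic structures on compact solvmanifolds of completely solvable type, {\tt arXiv:1410.3610}.

\bibitem{FKV} A. Fino, H. Kasuya and L. Vezzoni, SKT and tamed symplectic structures on solvmanifolds, {\em Tohoku Math. J.} {\bf 67} (2015), 19--37; {\tt arXiv:1302.5569}.

\bibitem{GPV} S. G. Gindikin, I. I. Piatetski-Shapiro and E. B. Vinberg, Homogeneous K\"ahler manifolds, in {\em Geometry of Homogeneous Bounded Domains}, C.I.M.E., 1967.

\bibitem{Hano} J. Hano, On Kaehlerian homogeneous spaces of unimodular Lie groups, {\em Amer. J. Math.} {\bf 79} (1957), 885--900.

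\bibitem{Has} K. Hasegawa, Complex and K\"ahler structures on compact solvmanifolds, {\em J. Symplectic Geom.} {\bf 3} (2005), 749--767.

\bibitem{Hat} A. Hattori, Spectral sequence in the de Rham cohomology of fibre bundles, {\em J. Fac. Sci. Univ. Tokyo Sect. I} {\bf 8} (1960), 289--331.

\bibitem{Kan} S. Kanda, A characterization of Oeljeklaus--Toma manifolds in locally conformally K\"ahler geometry, {\tt arXiv:2502.12500}.

\bibitem{Mil} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\em Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{OT} K. Oeljeklaus and M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, {\em Ann. Inst. Fourier} {\bf 55} (2005), 161--171.

\bibitem{Rag} M. S. Raghunathan, {\em Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{Tsu} K. Tsukada, Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds, {\em Compositio Math.} {\bf 93} (1994), 1--22.
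\end{thebibliography}
\end{document}
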